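# An elementary proof that cusped spaces are quasi-isometry invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groff proved that a quasi-isometry from a relatively hyperbolic group induces a quasi-isometry of cusped spaces, provided no peripheral subgroup is properly relatively hyperbolic. The hard part is to show that quasi-isometries preserve peripheral cosets. Existing proofs of this use asymptotic cones, or Floyd boundaries and convergence groups. We give a short combinatorial proof of the whole theorem, including this part. It uses only two standard facts about hyperbolic graphs.

## 1. Introduction

A group is *properly relatively hyperbolic* if it is hyperbolic relative to a finite, possibly empty, family of proper subgroups. We write $X(G,\mathcal A)$ for the Groves–Manning cusped space.

**Theorem A** (Groff [Gr, Theorem 6.3]). *Let $q:G\to G'$ be a quasi-isometry of finitely generated groups. Suppose $G$ is hyperbolic relative to a finite family $\mathcal A$, no member of which is properly relatively hyperbolic. Then there is a finite family $\mathcal A'$ of finitely generated subgroups of $G'$ such that $q$ extends to a quasi-isometry $X(G,\mathcal A)\to X(G',\mathcal A')$.*

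A finite group is hyperbolic relative to the empty family, so the members of $\mathcal A$ are infinite. The appendix treats the other convention, under which finite members are allowed.

**Previous proofs.** The simplest route known to us has two parts.

The first part is a rigidity theorem: quasi-isometries coarsely preserve peripheral cosets. Groff imports it from Druţu [Dr], and the usual reference is Behrstock–Druţu–Mosher [BDM, Theorems 4.1 and 4.8]. These papers rest on the Druţu–Sapir theory of tree-graded asymptotic cones [DS]. So does the recent extension to totally disconnected locally compact groups [MT]. Gerasimov and Potyagailo [GP, Theorem B] gave an independent proof. It uses the Floyd map and the dynamical characterizations of relative hyperbolicity.

The second part extends $q$ over the horoballs, by a method of Cannon–Cooper [CC] and Schwartz [Sc]. Groff estimates distances in horoballs and decomposes geodesics. More general extension theorems are due to Healy–Hruska [HH] and Mackay–Sisto [MS], who also quote the first part.

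**What is new.** The new contribution is a direct proof of the rigidity theorem (Theorem B below) from the definition of relative hyperbolicity by fine graphs. It has three steps.

1. A counting argument shows that a minimal mod 2 filling of a quasi-geodesic triangle stays near the triangle.
2. A parity argument then shows that any part of one side far from the other two sides lies near a single coset.
3. Applying this to all quasi-isometric embeddings of a group $H$ at once produces a fine hyperbolic coned-off graph for $H$.

We then check the extension over horoballs one edge at a time. We use no asymptotic cones, boundaries, Morse lemma, bounded coset penetration or horoball distance formula.

**Borrowed ideas.** Intersecting all translates of a peripheral structure is Druţu's idea [Dr]. Recovering subgroups as stabilizers is standard; see [Sc], [DS, Theorem 5.13] and [MPS]. Lemma 1(b,c) is well known [Bo1, Os]. The statement of Lemma 3 is a variant of the known relative thinness of triangles [DS, Os, Si]. The proof of Lemma 2 adapts the classical growth estimate for minimal fillings; compare [Gro]. As in [Gr], we obtain the final quasi-isometry from Lipschitz maps in both directions.

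## 2. Definitions and the two quoted facts

Throughout, $d$ denotes a word metric and $N_R$ a closed neighbourhood in that metric. The named constants are positive integers.

**Coned-off graphs.** For a finite indexed family $\mathcal A$ of subgroups of $G$, put $G/\mathcal A=\bigsqcup_{A\in\mathcal A}G/A$. We call its elements simply *cosets*. The graph $\hat G$ is the Cayley graph together with a *cone vertex* $P$ for each coset $P$, joined to every element of $P$. The other vertices are *group vertices*. Every edge has a group vertex as an endpoint.

A *circuit* is an embedded closed walk. The group $G$ is *hyperbolic relative to* $\mathcal A$ if $\hat G$ is hyperbolic and *fine*, meaning that each edge lies in finitely many circuits of each length [Bo1]. This is one of the equivalent definitions used in [Gr]; it is equivalent to hyperbolicity of the cusped space [GM, Theorem 3.25]. Deleting finite members of $\mathcal A$ preserves relative hyperbolicity.

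There are finitely many orbits of edges, word balls are finite, and group vertices have finite degree. So fineness is equivalent to the following condition.

> **(F)** For each $n$ there is $D_n$ such that any two group vertices of a circuit of length at most $n$ are at word distance at most $D_n$.

**Cusped spaces.** Fix a finite generating set of each $A\in\mathcal A$. This gives each coset $P$ its own word metric $d_P$. To form $X(G,\mathcal A)$, add to the Cayley graph vertices $(P,x,n)$ for $x\in P$ and $n\ge1$, and write $(P,x,0)=x$. Join $(P,x,n)$ to $(P,x,n+1)$ by a *vertical* edge. Join it to $(P,y,n)$ by a *horizontal* edge if $0<d_P(x,y)\le2^n$. Our proof works for all choices of finite generating sets.

**Embeddings.** A map $f:H\to G$ is a *$K$-embedding* if
$$d(fx,fy)\le K\,d(x,y)\qquad\text{and}\qquad d(x,y)\le K\,d(fx,fy)+K.$$
Every quasi-isometric embedding of groups is a $K$-embedding for some $K$. A *$K$-quasi-geodesic* is a walk $(u_i)$ in the Cayley graph with $|i-j|\le K\,d(u_i,u_j)+K$. If we send edges to geodesics, a $K$-embedding takes geodesics to $K'$-quasi-geodesics, where $K'$ depends only on $K$.

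**The quoted facts.** We add finite sets of edges mod 2. A *cycle* is such a set in which every vertex has even degree. Each closed walk determines a cycle.

> **(I) Linear isoperimetric inequality** [BH, III.H.2.6–2.7]. For a hyperbolic graph there is $m$ such that every cycle with $k$ edges is a sum of at most $mk$ circuits of length at most $m$.

> **(G) Guessing geodesics** [Bo2, Proposition 3.1], [MSc, Theorem 3.15]. Suppose each pair of vertices $x,y$ of a connected graph lies in a connected subgraph $\mathcal L(x,y)$. Suppose there is $\eta$ such that:
> - $\mathcal L(x,y)$ lies in the $\eta$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$, for all $x,y,z$;
> - $\mathcal L(x,y)$ has diameter at most $\eta$ whenever $x$ and $y$ are equal or adjacent.
>
> Then the graph is hyperbolic.

## 3. Triangles in a relatively hyperbolic group

In Sections 3 and 4, $G$ is hyperbolic relative to an arbitrary nonempty finite family $\mathcal A$. Take $m$ from (I) for $\hat G$, call the circuits of length at most $m$ *cells*, and put $D=D_m$. When a closed walk passes through $u,P,v$ in turn, with $P$ a cone vertex, we call the pair $u,v$ a *$P$-chord* of the walk. The ends of a chord of a cell are at word distance at most $D$.

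**Lemma 1.** *Let $P\ne P'$ be cosets.*

*(a) Let $\alpha,\beta$ be walks in $\hat G$ from $P$ to $P'$, of total length at most $n$. Suppose $\alpha$ has no cone vertex in its interior. Then some group vertex of $\alpha$ is within word distance $D_n$ of a group vertex of $\beta$.*

*(b) The set $N_R(P)\cap N_R(P')$ has diameter at most $D_{4R+4}+2R$.*

*Moreover:*

*(c) Each $A\in\mathcal A$ is finitely generated and undistorted in $G$.*

*Proof.* (a) Erase loops so that both walks are embedded. Then they either share a group vertex or form a circuit, to which (F) applies.

(b) Each point $x$ of the intersection lies on a walk from $P$ to $P'$ of length at most $2R+2$ whose interior vertices lie in $N_R(x)$. Apply (a) to two such walks.

(c) Given $a\in A\setminus\{1\}$, close up a word geodesic from $1$ to $a$ through the cone vertex $A$. The result is a sum of at most $k=m(d(1,a)+2)$ cells. Their $A$-chords form a multigraph whose only vertices of odd degree are $1$ and $a$. These two vertices therefore lie in the same component. So $a$ is a product of at most $k$ elements of the finite set $A\cap N_D(1)$. ∎

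**Lemma 2** (minimal fillings stay close). *For each $K$ there is $R_0$ with the following property. Let $c$ be a closed walk in $\hat G$ that visits each word ball of radius $r\ge1$ at most $Kr$ times. Then $c$ is a sum of cells whose group vertices lie in $N_{R_0}(c\cap G)$.*

*Proof.* Let $\Phi$ be a smallest set of cells with sum $c$, and let $x$ be a group vertex of one of them. Let $\Phi_j$ be the set of cells of $\Phi$ that meet $N_{jD}(x)$, and put $a_j=|\Phi_j|$. Let $b_j$ be the number of edges of $c$ with an endpoint in $N_{jD}(x)$.

Each edge of the cycle $\sum\Phi_j$ has an endpoint in $N_{(j+1)D}(x)$. It either belongs to $c$ or is cancelled by a cell of $\Phi\setminus\Phi_j$, and such a cell lies in $\Phi_{j+1}$. By minimality of $\Phi$, the cycle $\sum\Phi_j$ is not a sum of fewer than $a_j$ cells. Hence (I) gives
$$a_j\le m\bigl(b_{j+1}+m(a_{j+1}-a_j)\bigr).$$
So $a_j\le\theta(a_{j+1}+b_{j+1})$, where $\theta=m^2/(m^2+1)<1$. The $a_j$ are bounded by $|\Phi|$, so iterating gives
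$$1\le a_0\le\sum_{j\ge1}\theta^jb_j\le 2KD\sum_{j\ge d(x,\,c\cap G)/D}j\,\theta^j .$$
Since $\sum j\theta^j$ converges, this bounds $d(x,c\cap G)$ in terms of $K$, $D$ and $m$. ∎

**Lemma 3.** *For each $K$ there is $R$ with the following property. Let $\beta_1\gamma\beta_2$ be a concatenation of three $K$-quasi-geodesics whose two ends lie in a common coset (for instance, they coincide). If $\sigma$ is a subwalk of $\gamma$ with $d(\sigma,\beta_1\cup\beta_2)>R$, then $\sigma\subset N_R(P)$ for some coset $P$.*

The idea is to collapse everything outside $\sigma$ to a point, which gives a circle. The loop winds once around this circle and no cell does. So the chords of some coset must wind around it.

*Proof.* Write $\beta_1\gamma\beta_2=(u_0,\dots,u_n)$, and close it up through a cone vertex to get a closed walk $c$. A $K$-quasi-geodesic visits a ball of radius $r$ at most $2Kr+K+1$ times. So by Lemma 2, $c$ is the sum of a set $\Phi$ of cells with group vertices in $U=N_{R_0}(\{u_0,\dots,u_n\})$, where $R_0$ depends only on $K$. Put
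$$E=K(D+2R_0)+K,\qquad R=(m+4)E.$$
Let $\sigma=(u_s,\dots,u_{s+\ell})$. If $\ell\le R$, any coset containing $u_s$ will do, so assume $\ell>R$.

*A map to a circle.* Let $S$ be the circle graph with vertex set $\mathbb Z/\ell$. Its only cycles are $0$ and $S$. Put $\varphi(i)=i-s \bmod \ell$ for $s\le i\le s+\ell$, and $\varphi(i)=0$ for all other $i$. Then
$$d(u_i,u_j)\le D+2R_0\quad\Longrightarrow\quad d_S(\varphi(i),\varphi(j))\le E.\tag{1}$$
Indeed, if neither index is in $[s,s+\ell]$, both values are $0$. Otherwise both indices belong to $\gamma$, because $R\ge D+2R_0$, and so $|i-j|\le E$.

For each $u\in U$, choose $i$ with $u_i$ nearest to $u$ and put $\psi(u)=\varphi(i)$. Then $\psi(u_0)=\psi(u_n)=0$, since these points are not on $\sigma$. For each unordered pair $u,v\in U$, choose a shortest arc $w(u,v)$ of $S$ between $\psi(u)$ and $\psi(v)$. By (1), it has length at most $E$ if $d(u,v)\le D$.

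For a closed walk with group vertices in $U$, define $w$ of the walk to be the sum of these arcs over its Cayley edges and its chords. This is a cycle in $S$.

*The cells do not wind.* For a cell of $\Phi$, the cycle $w$ has at most $mE<\ell$ edges. So it is $0$.

*The walk $c$ winds once.* Let $\alpha_i$ be a shortest arc from $\varphi(i)$ to $\psi(u_i)$. It has length at most $E$ by (1), and $\alpha_0=\alpha_n=0$. The cycle
$$\alpha_i+w(u_i,u_{i+1})+\alpha_{i+1}+[\varphi(i),\varphi(i+1)]$$
has at most $3E+1<\ell$ edges, so it is $0$. The chord of $c$ contributes $w(u_n,u_0)=0$. Summing over $i$ gives $w(c)=S$.

*Some coset winds.* Add up $w$ over $c$ and all cells of $\Phi$. Together these walks traverse each edge of $\hat G$ an even number of times. So the contributions of Cayley edges cancel, leaving
$$S=\sum_P z_P,$$
where $z_P$ is the contribution of all the $P$-chords. For the same reason, each $u\in P$ occurs an even number of times as an end of a $P$-chord. Thus every $z_P$ is a cycle, and so $z_P=S$ for some $P$. Consequently every vertex of $S$ is within $E$ of $\psi(P\cap U)$.

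Now let $s+E<i<s+\ell-E$. There are $u\in P$ and an index $j$ with $d(u,u_j)\le R_0$ and $d_S(\varphi(j),\varphi(i))\le E$. For such $i$, the second inequality forces $|i-j|\le E$. Hence $d(u_i,P)\le E+R_0$. Every other vertex of $\sigma$ is within $E+1$ of such a $u_i$, and $2E+R_0+1\le R$. ∎

## 4. Rigidity

We will use the following observation twice.

**Lemma 4.** *Let a finitely generated group $H$ act on a set $\Omega$. Let $Y_\omega\subset H$, for $\omega\in\Omega$, be nonempty sets with $Y_{h\omega}=hY_\omega$. Suppose $1\in Y_\omega$ for only finitely many $\omega$. Then there are a finite family $\mathcal B$ of subgroups, a bijection $\omega\mapsto\omega^*$ from $\Omega$ to $H/\mathcal B$, and a constant $C$ such that*
$$\omega^*\subset Y_\omega\subset N_C(\omega^*)\qquad\text{for all }\omega.$$

*Proof.* Every orbit meets the finite set $\Omega_1=\{\omega:1\in Y_\omega\}$. Choose orbit representatives $\omega_i\in\Omega_1$, and let $\mathcal B$ be the family of their stabilizers. For $\omega\in H\omega_i$ put $\omega^*=\{h:h\omega_i=\omega\}$. This is a coset contained in $Y_\omega$. If $x\in Y_\omega$, then $x^{-1}\omega\in\Omega_1$. So $d(x,\omega^*)=d(1,(x^{-1}\omega)^*)$ takes only finitely many values. ∎

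The statement of the next theorem is known; see [GP, Theorem B] and also [Dr, BDM].

**Theorem B.** *For each $K$ there is $R$ with the following property. Let $H$ be a finitely generated group that admits a $K$-embedding into $G$. Then $H$ is hyperbolic relative to a finite family $\mathcal B$ such that every $K$-embedding $H\to G$ maps each member of $\mathcal B$ into the $R$-neighbourhood of a coset.*

*Proof.* Let $\mathcal F$ be the set of all $K$-embeddings $H\to G$. They take geodesics to $K'$-quasi-geodesics. Let $R$ be the constant of Lemma 3 for $K'$.

**The subgroups.** A *segment* is the vertex set of a word geodesic in $H$. Given a function $\tau:\mathcal F\to G/\mathcal A$, say that a segment $\sigma$ has *type* $\tau$ if
$$f(\sigma)\subset N_R(\tau(f))\qquad\text{for every }f\in\mathcal F.$$
By Lemma 1(b), there is $L$ such that a segment of length $L$ has at most one type. Let $Y_\tau$ be the union of the segments of length $L$ and type $\tau$. Let $\Omega=\{\tau:Y_\tau\ne\emptyset\}$.

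The group $H$ acts on $\Omega$ by $(h\tau)(f)=\tau(f\circ h)$, where $h$ stands for left translation, and $Y_{h\tau}=hY_\tau$. Only finitely many segments of length $L$ contain $1$. So Lemma 4 gives $\mathcal B$ and $C$ and identifies $\Omega$ with the cone vertices of $\hat H$. Since $\tau^*\subset Y_\tau$, we have
$$f(\tau^*)\subset N_R(\tau(f))\qquad\text{for all }f\in\mathcal F,\ \tau\in\Omega.\tag{2}$$
It remains to show that $\hat H$ is hyperbolic and fine.

**Hyperbolicity.** A segment of type $\tau$ either is shorter than $L$ or lies in $Y_\tau\subset N_C(\tau^*)$. So any segment that has a type has diameter at most $C_1=L+2C+2$ in $\hat H$.

Choose $M$ so that $d(x,y)>M$ implies $d(fx,fy)>2R+2K$ for all $f\in\mathcal F$. We make two observations.

(i) *Triangles of word geodesics are uniformly slim in $\hat H$.* Let $p$ be a vertex of one side at word distance more than $M$ from the other two sides. Let $\sigma$ be the maximal segment of that side which contains $p$ and consists of such vertices. Lemma 3 applies to the image of the triangle under every $f\in\mathcal F$, so $\sigma$ has a type. An end of $\sigma$ is within $M+1$ of the other sides. Hence $p$ is within $C_1+M+1$ of them in $\hat H$.

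(ii) *A word geodesic with ends $x,y\in\tau^*$ has uniformly bounded diameter in $\hat H$.* For each $f$, use (2) to extend its image at both ends to $\tau(f)$, by geodesics of length at most $R$. By Lemma 3, the vertices at distance more than $M$ from both $x$ and $y$, if there are any, form a segment that has a type. So the diameter is at most $C_1+2M+2$.

For each cone vertex $v$, fix a neighbour $\bar v$. For each group vertex $v$, put $\bar v=v$. Let $\mathcal L(v,v')$ be a word geodesic from $\bar v$ to $\bar v'$, extended by an edge to $v$ or $v'$ where needed. By (i) and (ii), criterion (G) applies. So $\hat H$ is hyperbolic.

**Fineness.** Consider closed walks $c$ in $\hat H$ of length at most $n$ that pass through at most $k$ cone vertices, each only once. We show by induction on $k$, for all $n$, that their group vertices have word diameter at most some $\Delta(k,n)$. Taking $k=n$ then gives (F).

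For $k\le1$, take $\Delta(k,n)=n$. Now suppose $c$ has $k\ge2$ cone vertices. Split it at two consecutive cone vertices $\tau\ne\tau'$ into walks $\alpha$ and $\beta$, with no cone vertex in the interior of $\alpha$. Since $\tau$ and $\tau'$ are different functions, there is $f\in\mathcal F$ with $\tau(f)\ne\tau'(f)$.

Extend $f$ to a map $\hat H\to\hat G$ as follows. Send each cone vertex $\omega$ to $\omega(f)$, and each Cayley edge to a word geodesic. Send the edge from $x$ to $\omega$ to a Cayley path of length at most $R$ from $f(x)$ to the coset $\omega(f)$, followed by the edge to its cone vertex. Such a path exists by (2). Every edge goes to a walk of length at most $\lambda=K+R+1$.

Apply Lemma 1(a) to $f(\alpha)$ and $f(\beta)$. It gives group vertices $x\in\alpha$ and $y\in\beta$ with $d(fx,fy)\le D_{\lambda n}+2\lambda$. Hence
$$d(x,y)\le n':=K(D_{\lambda n}+2\lambda)+K.$$
Cut $c$ at $x$ and $y$, and close up each half with a word geodesic. Both resulting walks contain $x$ and have length at most $n+n'$. One misses $\tau$ and the other misses $\tau'$. So we may take $\Delta(k,n)=2\Delta(k-1,n+n')$. ∎

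## 5. Proof of Theorem A

If $\mathcal A$ is empty, take $\mathcal A'$ empty. Otherwise, let $q'$ be a quasi-inverse of $q$.

**Step 1: cosets go near cosets.** Let $f:G\to G$ be a $K$-embedding and let $gA$ be a coset. By Lemma 1(c), the map $a\mapsto f(ga)$ is a $K_1$-embedding of $A$, where $K_1$ is independent of $f$ and $gA$. Apply Theorem B to $H=A$. Since $A$ is not properly relatively hyperbolic, $A\in\mathcal B$. So $f(gA)$ lies in the $R$-neighbourhood of a coset, where $R$ depends only on $K$.

**Step 2: the family $\mathcal A'$.** The maps $q'\circ h\circ q$, for $h\in G'$, are $K$-embeddings for a single $K$. By Step 1, there is $C_0$ such that for each $h\in G'$ and each coset $P$, some coset $h\cdot P$ satisfies
$$h\,q(P)\subset N_{C_0}\bigl(q(h\cdot P)\bigr).$$
By Lemma 1(b), an infinite subset of $G'$ lies in a bounded neighbourhood of $q(P')$ for at most one coset $P'$. The cosets are infinite, so $h\cdot P$ is unique. For the same reason, $1\cdot P=P$ and $(hh')\cdot P=h\cdot(h'\cdot P)$. Thus $G'$ acts on $G/\mathcal A$.

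Put $Y_P=\bigcup_{h\in G'}h\,q(h^{-1}\cdot P)$. Then
$$Y_{h\cdot P}=hY_P\qquad\text{and}\qquad q(P)\subset Y_P\subset N_{C_0}(q(P)).$$
If $1\in Y_P$, then $P$ meets the finite set $q^{-1}(N_{C_0}(1))$, and only finitely many cosets do so. Lemma 4 now gives a finite family $\mathcal A'$ and a bijection $P\mapsto P^*$ from $G/\mathcal A$ to $G'/\mathcal A'$. The Hausdorff distance between $q(P)$ and $P^*$ is uniformly bounded.

By Lemma 1(c), any two points of $P$ are joined by a chain in $P$ with bounded steps. The same then holds for $P^*$. So the members of $\mathcal A'$ are finitely generated.

**Step 3: the extension.** Choose maps $q_P:P\to P^*$ and $q'_P:P^*\to P$ within a uniform distance $C$ of $q$ and $q'$ respectively.

For two points of a coset, a bound on $d$ gives a uniform bound on the coset's own word metric, and conversely. This is because balls are finite and there are finitely many subgroups. Checking on $d_P$-adjacent points, we find $j$ such that every $q_P:(P,d_P)\to(P^*,d_{P^*})$ is $2^j$-Lipschitz. Also, $d_P(x,q'_Pq_Px)$ is uniformly bounded.

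Define $Q=q$ on $G$, and
$$Q(P,x,n)=(P^*,q_Px,n)\qquad\text{for }n\ge1.$$
At $n=0$ this formula holds up to an error of at most $C$. Now check the three kinds of edges.

- The ends of a Cayley edge go to points a bounded distance apart, since $q$ is a quasi-isometry.
- The ends of a vertical edge go to points at most $C+1$ apart.
- For a horizontal edge from $(P,x,n)$ to $(P,y,n)$, we have $d_{P^*}(q_Px,q_Py)\le2^{n+j}$. Going $j$ levels deeper, crossing and returning shows that the images are at most $2j+1+2C$ apart.

So $Q$ is Lipschitz on vertices. Likewise, the map $Q'$ built from $q'$ and the $q'_P$ is Lipschitz.

The composite $Q'Q$ equals $q'q$ on $G$. For $n\ge1$ it moves $(P,x,n)$ by at most $d_P(x,q'_Pq_Px)$. So $Q'Q$ is at bounded distance from the identity, and by symmetry so is $QQ'$. Hence $Q$ is a quasi-isometry. ∎

**Remark.** It follows that $X(G',\mathcal A')$ is hyperbolic and that the two Bowditch boundaries are homeomorphic. If we instead send the cone vertex $P$ to $P^*$, the same edge check shows that the coned-off graphs are quasi-isometric. These are Corollary 6.5 and Theorem 6.4 of [Gr].

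## Appendix: finite peripheral subgroups

Nothing above depends on this appendix. Suppose we allow $\mathcal A$ to have finite members and attach horoballs to their cosets as well. We show that there is still a finite family $\mathcal A'$ with quasi-isometric cusped space, except in one degenerate case where this can be false.

Apply Theorem A to the family $\mathcal A_0$ of infinite members, obtaining $\mathcal A_0'$. Let $W\ne\emptyset$ be the set of finite cosets, and choose a *foot* $p(w)\in w$ for each. Give distinct $w,w'\in W$ the distance $1+d(p(w),p(w'))$. Up to quasi-isometry, $X(G,\mathcal A)$ is $X(G,\mathcal A_0)$ with a ray attached at $p(w)$ for each $w$.

Suppose $q\circ p$ is at bounded distance from a bijection $W\to G'$. Then $\mathcal A'=\mathcal A_0'\cup\{1\}$ works: extend $Q$ by sending rays to rays. There are three cases.

- If $G$ is nonamenable, the bijection exists by Whyte's theorem [Wh]. It states that a quasi-isometry between nonamenable uniformly discrete spaces of bounded geometry is at bounded distance from a bijection.
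- If $G$ is two-ended, enumerate $W$ and $G'$ in the order given by quasi-isometries to $\mathbb Z$. This gives a bijective quasi-isometry $W\to G'$, and we replace $q$ by the corresponding map.
- If $G$ is finite, simply take $\mathcal A'$ to be $|W|$ copies of $G'$.

A properly relatively hyperbolic group is virtually cyclic or contains a nonabelian free group (see [Tu]). So the only case left is that $G$ is infinite and amenable, and $\mathcal A$ contains both a finite group and $G$ itself.

Here is a counterexample in that case. Let $G'=(\mathbb Z/2)\wr\mathbb Z^2$, let $G$ have index 3 in $G'$, and let $\mathcal A=\{G,1\}$. Suppose $\Psi:X(G,\mathcal A)\to X(G',\mathcal A')$ is a quasi-isometry, with $\mathcal A'$ finite. The target is hyperbolic, so $G'\in\mathcal A'$. By Lemma 1(b), the other members $F_i$ are finite, hence 2-groups. Regard each space as one horoball with rays attached. The rays are the isolated ends, so $\Psi$ induces a bijection $b$ from $G$ to the rays of the target.

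The unit ball about $g\in G$ leaves at least three unbounded components and separates the end of the ray at $g$ from all other ends. So a ball of uniform radius about $\Psi(g)$ does the same for $b(g)$. That ball is not inside a single ray. It also meets the line formed by $b(g)$, a nearest other ray, and a short path between their feet. Hence $\Psi(g)$ is uniformly close to the foot of $b(g)$.

Sending $g$ to this foot is therefore a coarse equivalence of groups, hence a quasi-isometry. Its measure-scaling factor, in the sense of [GT], is $\sum 1/|F_i|$. The inclusion $G\to G'$ has factor $1/3$. By [GT], these factors are multiplicative, and every measure-scaling self-quasi-isometry of $G'$ has factor 1. So $\sum1/|F_i|=1/3$, which is impossible for 2-groups.
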